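\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Hudson theorem and its sharp stability]{The Hudson theorem in all $2$-regular LCA groups and its sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hudson's theorem says that a function in $L^2(\R^d)$ with nonnegative Wigner distribution is a Gaussian. Nicola and Riccardi proved its analogue for $2$-regular LCA groups that contain a compact open subgroup. We remove the last assumption and make the result quantitative. On every $2$-regular LCA group we compute the least possible mass of the negative part of the Wigner distribution, and we show that it is attained exactly by the products of a Gaussian and a stabilizer state. When this minimum is zero, we determine up to absolute constants how far from these products a normalized function with negative mass at most $\eps$ can be. The answer is $\eps$ if the group has no Euclidean factor, and $\min\{1,d/\sqrt{\log(1/\eps)}\}$ if its Euclidean factor is $\R^d$, $d\geq1$. In particular, we obtain a stable form of the classical Hudson theorem which is optimal in both $\eps$ and $d$, and a robust Hudson theorem for qudits which is uniform in the local dimension.
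\end{abstract}

\maketitle

\section{Introduction}

A locally compact Abelian (LCA) group $A$ is \emph{$2$-regular} if $x\mapsto 2x$ is a topological automorphism. On such a group the \emph{Wigner distribution} of $f\in L^2(A)$ is the real continuous function
\[
Wf(x,\xi)=\int_A f(x+y/2)\overline{f(x-y/2)}\,\overline{\xi(y)}\,dy,\qquad (x,\xi)\in A\times\widehat A.
\]
For $A=\R^d$ it was proposed by Wigner \cite{wigner} as a joint density of position and momentum. It is rarely a true probability density. By the theorem of Hudson \cite{hudson}, extended to $d>1$ by Soto and Claverie \cite{soto}, a nonzero $f$ satisfies $Wf\geq0$ only if it is a \emph{Gaussian}, that is, $f(x)=e^{-x\cdot Mx+b\cdot x+c}$ with complex coefficients, $M$ symmetric and $\operatorname{Re}M>0$. For $A=\Z_N^n$, $N$ odd, Gross \cite{gross} showed that stabilizer states take the place of Gaussians.

B\'eny, Crann, Lee, Park and Youn \cite{beny} raised the question of a Hudson theorem for general $2$-regular groups, and gave a partial answer in the totally disconnected case. Nicola and Riccardi \cite{NR} then settled it for the groups that contain a compact open subgroup. If doubling preserves the Haar measure, the nonzero functions with $Wf\geq0$ are the \emph{$S$-states}, namely the nonzero multiples of translates of subcharacters of second degree (see Section \ref{sec:S}). Otherwise there are none.

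In this note we treat all $2$-regular groups, and we ask what happens when $Wf$ is only almost nonnegative. By the structure theorem \cite[Theorem 24.30]{HR} we can write
\begin{equation}\label{eq:structure}
A=\R^d\times A_0,
\end{equation}
where $A_0$ contains a compact open subgroup $H$. The integers $d$ and $m:=[H:2H]$ depend only on $A$, and $m=1$ exactly when doubling preserves the measure of $A_0$. Let $\G(A)$ be the set of products $u\otimes\phi$, where $u$ is a Gaussian on $\R^d$ (a nonzero constant if $d=0$) and $\phi$ is an $S$-state of $A_0$. We shall compare the \emph{negativity} of $f$ with its distance from $\G(A)$:
\[
\nu(f)=\int_{A\times\widehat A}(Wf)_-\in[0,\infty],\qquad \delta(f)=\inf_{h\in\G(A)}\|f-h\|_{L^2}.
\]
If $f$ is normalized in $L^2$, then $1-\delta(f)^2$ is the supremum of the fidelities $|\ip fh|^2$ over normalized $h\in\G(A)$.

\begin{theorem}\label{thm:1}
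Let $A$ be a $2$-regular LCA group and let $f\in L^2(A)$ be normalized. Then
\[
\nu(f)\geq\frac{m-1}2,
\]
with equality if and only if $f\in\G(A)$. In particular, $Wf\geq0$ everywhere if and only if $m=1$ and $f\in\G(A)$.
\end{theorem}

This contains \cite[Theorems 1.1 and 1.3]{NR}, which concern $d=0$, and answers the question of \cite{beny}. The same product structure was found in \cite{beny} for the states that are Gaussian in the sense of Bernstein.

Small negativity is thus possible only if $m=1$. Our main result is that it then forces $f$ to be close to $\G(A)$. No moment or regularity condition is imposed on $f$.

\begin{theorem}\label{thm:2}
Let $A$ be a $2$-regular LCA group with $m=1$, and let $f\in L^2(A)$ be normalized.
\begin{itemize}
\item[(a)] If $d=0$, then
\[
\delta(f)\leq 25\,\nu(f)\qquad\text{and}\qquad \delta(f)\leq\sqrt3\,\nu(f)+625\,\nu(f)^2.
\]
\item[(b)] If $d\geq1$ and $0<\nu(f)<1$, then, for an absolute constant $C$,
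\[
\delta(f)\leq \frac{C\,d}{\sqrt{\log(1/\nu(f))}}.
\]
\end{itemize}
\end{theorem}

These rates are optimal on each individual group.

\begin{theorem}\label{thm:3}
Let $A\neq\{0\}$ be a $2$-regular LCA group with $m=1$, and let $0<\eps\leq1/2$. Then
\[
\sup\{\delta(f):\ \|f\|_{L^2}=1,\ \nu(f)\leq\eps\}\asymp
\begin{cases}
\eps&\text{if } d=0,\\[2pt]
\min\big\{1,\ d/\sqrt{\log(1/\eps)}\big\}&\text{if } d\geq1,
\end{cases}
\]
where the ratio of the two sides lies between two positive absolute constants. Moreover, for $A=\Z_3$ the coefficient $\sqrt3$ in Theorem \ref{thm:2} (a) cannot be lowered.
\end{theorem}

The closest earlier quantitative result is the robust Hudson theorem of Gross, Nezami and Walter \cite[Theorem 8.4]{GNW}, which states that $\delta(f)^2\leq 9N^2\nu(f)$ on $\Z_N^n$, $N$ odd. Theorem \ref{thm:2} (a) removes the dependence on $N$ and replaces $\delta^2$ by $\delta$. We are not aware of an earlier estimate of the form (b), even for $A=\R$. The slow rate agrees with the observation in \cite{rainaldi} that weak non-Gaussian gates create nonperturbatively small negativity. By Theorem \ref{thm:3}, a state of $d$ bosonic modes can have negativity at most $e^{-d^2}$ and still lie at a fixed distance from all Gaussians. This contrasts with the dimension-free tests of Gaussianity in \cite{briet}. We do not optimize the absolute constants other than $\sqrt3$, and we do not study stability around the positive minimum that occurs when $m>1$.

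Theorem \ref{thm:1} is proved in Section \ref{sec:hudson} by a slicing argument. It rests on the $L^1$ uncertainty inequality of \cite{G98,nicola}, as does \cite{NR}, following an idea of Lieb \cite{lieb}. The proof of Theorem \ref{thm:2} starts from the observation that small negativity makes the modulus of the ambiguity function log-concave up to a small uniform error. In Section \ref{sec:split} we use this to produce a maximal isotropic subgroup from the phase-space shifts that almost fix $f$; such shifts also underlie the stabilizer tests of \cite{GNW}. In Section \ref{sec:euclid} we use it to produce a Gaussian correlated with $f$. We then localize Hudson's argument on the zeros of the Bargmann transform, in the spirit of Sapogov's stability theorem for Cram\'er's decomposition of the normal law (see \cite{LO}). Theorem \ref{thm:3} is proved in Section \ref{sec:sharp}, and Section \ref{sec:examples} contains some examples.

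\section{Notation and preliminaries}

\subsection{Notation}
Inner products are linear in the first argument, and the norm of a function, when unlabeled, is its $L^2$ norm. Haar measure is denoted by $|\cdot|$, and dual groups carry the Plancherel measure. We put $\Xi=A\times\widehat A$ and $\Xi_0=A_0\times\widehat{A_0}$, so that $\Xi=\R^{2d}\times\Xi_0$. The functions that we integrate vanish outside $\sigma$-compact sets, so Fubini's theorem is available. The letter $C$ denotes absolute constants.

The group $A_0$ in \eqref{eq:structure} is again $2$-regular. Doubling multiplies the Haar measures of $A$ and $\widehat A$ by the same factor $2^d/m$ (see \cite[Section 2.2]{NR}).

\subsection{Phase-space analysis}
We refer to \cite{G98,G01} and \cite[Section 2.3]{NR} for the standard facts in this subsection. Set
\[
\sigma((x,\xi),(x',\xi'))=\xi(x')\overline{\xi'(x)},\qquad w(x,\xi)f(y)=\xi(y-x/2)f(y-x).
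\]
The unitary operators $w(z)$, $z\in\Xi$, are strongly continuous in $z$ and satisfy $w(z)w(z')=\sigma(z/2,z')w(z+z')$. Hence $w(z)w(z')=\sigma(z,z')w(z')w(z)$. The \emph{ambiguity function} $\A f(z)=\ip f{w(z)f}$ is continuous and vanishes at infinity, and $|\A f|$ is even. It is the symplectic Fourier transform of $Wf$: in the $L^2$ sense, $\A f(z)=\int Wf(z')\sigma(z',z)\,dz'$.

Let $W(f,h)$ be the sesquilinear form with $W(f,f)=Wf$. We have the orthogonality relation, Moyal's formula and the covariance property:
\begin{gather}
\int_\Xi|\ip f{w(z)h}|^2dz=\|f\|^2\|h\|^2,\label{eq:orth}\\
\ip{W(f_1,h_1)}{W(f_2,h_2)}=\ip{f_1}{f_2}\overline{\ip{h_1}{h_2}},\label{eq:moyal}\\
W(w(z)f,h)(z')=\sigma(z,z')W(f,h)(z'-z/2).\label{eq:cov}
\end{gather}
In particular $W(w(z)f)=Wf(\cdot-z)$. If $\Pi f(x)=f(-x)$, then $\Pi_z=w(2z)\Pi$ is a self-adjoint unitary operator and
\begin{equation}\label{eq:parity}
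Wf(z)=2^dm^{-1}\ip f{\Pi_zf}.
\end{equation}

Suppose that $A=A_1\times A_2$, with phase space $\Xi_1\times\Xi_2$. For $v\in L^2(A_2)$ let $f^v=\int f(\cdot,x_2)\overline{v(x_2)}\,dx_2\in L^2(A_1)$. Then
\begin{gather}
W(f^v)(z_1)=\int_{\Xi_2}Wf(z_1,z_2)\,Wv(z_2)\,dz_2\quad\text{a.e.},\label{eq:partial}\\
\int_{\Xi_1}|\ip f{w(z_1,0)h}|^2dz_1\leq\|f\|^2\|h\|^2.\label{eq:plane}
\end{gather}
Formula \eqref{eq:partial} follows from \eqref{eq:moyal} for finite sums of tensor products, and then in general by density. For \eqref{eq:plane}, expand $f$ and $h$ in an orthonormal basis $(v_j)$ of $L^2(A_2)$. By \eqref{eq:orth} and Minkowski's inequality, the square root of the integral is at most $\sum_j\|f^{v_j}\|\|h^{v_j}\|\leq\|f\|\|h\|$.

\subsection{\texorpdfstring{$S$}{S}-states}\label{sec:S}
In this subsection we work on $A_0$. A \emph{subcharacter of second degree} is a continuous function $\phi$ which vanishes outside a compact open subgroup $H'$, has modulus one on $H'$, and is such that $\phi(x+y)\overline{\phi(x)\phi(y)}$ is a bicharacter of $H'$. The class of $S$-states is invariant under the operators $w(\zeta)$.

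For a compact open subgroup $G\subset\Xi_0$, its annihilator $G^\sigma$ with respect to $\sigma$ is compact and open, and $|G||G^\sigma|=1$. We call $G$ \emph{isotropic} if $G\subset G^\sigma$. In that case
\begin{equation}\label{eq:index}
|G|^{-2}=[G^\sigma:G]\in\{1,2,3,\dots\},
\end{equation}
and $G$ is called \emph{maximal} if $|G|=1$, that is, $G=G^\sigma$. We use the following known results.

\begin{theorem}\label{thm:known}
Let $f,h\in L^2(A_0)$ be normalized.
\begin{itemize}
\item[(i)] \textup{(\cite[Theorem 6.3.1]{G98}, \cite[Theorem 7.2]{nicola})} We have $\int|\ip f{w(\zeta)h}|\,d\zeta\geq1$, with equality if and only if $f$ is an $S$-state and $h$ is a multiple of some $w(\zeta)f$.
\item[(ii)] \textup{(\cite[Theorem 5.2]{nicola})} If $f$ is an $S$-state, then $|\A f|=\chi_G$ for a maximal compact open isotropic subgroup $G$.
\item[(iii)] \textup{(\cite[Proposition 3.3]{NR})} If $m=1$, then for every such $G$ there is a normalized $S$-state $\phi$ with $W\phi=\chi_G$.
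\end{itemize}
\end{theorem}

We need three consequences. First, a subcharacter of second degree and its reflection have the same bicharacter, so they differ by a character. Thus $\Pi f$ is a multiple of a phase-space shift of $f$ for every $S$-state $f$. By (i) and \eqref{eq:parity}, for nonzero $f\in L^2(A_0)$,
\begin{equation}\label{eq:L1}
\|Wf\|_{L^1}\geq m\|f\|^2,\quad\text{with equality if and only if $f$ is an $S$-state.}
\end{equation}

Second, normalized $S$-states $\phi,\phi'$ that are not proportional satisfy
\begin{equation}\label{eq:sep}
|\ip\phi{\phi'}|^2\leq1/2.
\end{equation}
Indeed, let $G,G'$ be the subgroups given by (ii). If $G\neq G'$, then $|\ip\phi{\phi'}|^2=\ip{\A\phi}{\A\phi'}\leq|G\cap G'|\leq1/2$. If $G=G'$, both functions are eigenvectors of all $w(\zeta)$, $\zeta\in G$. They are orthogonal unless all the eigenvalues agree, in which case $\A\phi=\A\phi'$ and $|\ip\phi{\phi'}|=1$.

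Third, let $m=1$ and let $G,\phi$ be as in (iii). Then $2G=G$, because $2G\subset G$ is an open subgroup of the same measure. Also $\A\phi=\chi_G$, so $w(\zeta)\phi=\phi$ for $\zeta\in G$. Let $\Lambda\ni0$ be a set of representatives of $\Xi_0/G$ and put $\phi_c=w(c)\phi$. The $S$-states $\phi_c$, $c\in\Lambda$, are orthonormal, and they are complete by \eqref{eq:orth}. They satisfy
\begin{equation}\label{eq:basis}
w(\zeta)\phi_c=\sigma(\zeta,c)\phi_c\ \ (\zeta\in G),\qquad W\phi_c=\chi_{c+G},\qquad W(\phi_c,\phi)=\sigma(c,\cdot)\chi_{c/2+G}.
\end{equation}
Moreover $\|W(\phi_c,\phi_{c'})\|_{L^1}=1$ for all $c,c'$, by \eqref{eq:cov}.

\subsection{Gaussians and the Bargmann transform}\label{sec:gauss}
Here $A=\R^d$; see \cite[Chapters 1 and 4]{folland} and \cite[Sections 3.4 and 4.4]{G01}. Let $g(x)=2^{d/4}e^{-\pi|x|^2}$, so that
\[
Wg(z)=2^de^{-2\pi|z|^2},\qquad \A g(z)=e^{-\pi|z|^2/2}.
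\]
Identify $(x,\xi)$ with $z=x-i\xi\in\C^d$, and put $d\mu=e^{-\pi|z|^2}dz$. The Bargmann transform $f\mapsto F$ is unitary from $L^2(\R^d)$ onto the Fock space of entire functions in $L^2(\mu)$, and maps $g$ to $1$. The Husimi function of $f$ is
\begin{equation}\label{eq:husimi}
Q(z):=|\ip f{w(z)g}|^2=|F(z)|^2e^{-\pi|z|^2}=(Wf*Wg)(z).
\end{equation}
The function $f$ is a Gaussian if and only if $F$ is the exponential of a polynomial of degree at most two, and this holds if and only if $F$ has no zeros. Together with \eqref{eq:husimi}, this gives Hudson's theorem.

For every affine symplectic map $\Psi$ of $\R^{2d}$ there is a unitary operator $U$ with $W(Uf)=Wf\circ\Psi$. If $\Psi$ is linear, then also $\A(Uf)=\A f\circ\Psi$. These operators preserve $\nu$ and $\delta$, and they act transitively on normalized Gaussians, up to phase factors.

\section{The Hudson theorem and approximate log-concavity}\label{sec:hudson}

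We begin with a variant of \cite[Lemma 3.1]{NR}.

\begin{lemma}\label{lem:mass}
For every $f\in L^2(A)$ we have $\|Wf\|_{L^1}=\|f\|^2+2\nu(f)$ in $[0,\infty]$.
\end{lemma}
\begin{proof}
Let $\psi=\psi_0*\psi_0$, where $\psi_0\in C_c(\Xi)$ is even and nonnegative with integral one. Its symplectic Fourier transform $\widehat\psi$ belongs to $L^2$ and takes values in $[0,1]$. By Plancherel's formula,
\[
\int(Wf)_+\widehat\psi=\int\A f\,\psi+\int(Wf)_-\widehat\psi.
\]
As the support of $\psi_0$ shrinks to $0$, we have $\widehat\psi\to1$ uniformly on compact sets and $\int\A f\,\psi\to\|f\|^2$. Hence $\int(Wf)_+=\|f\|^2+\nu(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:mass}, we must show that $\|Wf\|_{L^1}\geq m$, with equality exactly on $\G(A)$. For $d=0$ this is \eqref{eq:L1}, so let $d\geq1$. For $z\in\R^{2d}$ define
\[
f_z=\int_{\R^d}f(x,\cdot)\overline{w(z)g(x)}\,dx\in L^2(A_0).
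\]
The map $z\mapsto f_z$ is continuous, and $\int\|f_z\|^2dz=1$ by \eqref{eq:orth}. By \eqref{eq:partial}, $Wf_z(\zeta)=\int Wf(z',\zeta)Wg(z'-z)\,dz'$. Since $Wg$ is a probability density, \eqref{eq:L1} gives
\[
\|Wf\|_{L^1}\geq\int\|Wf_z\|_{L^1}dz\geq m\int\|f_z\|^2dz=m.
\]

Suppose that equality holds. Then, for almost every $z$, the function $f_z$ is either zero or an $S$-state. Choose $z_0$ such that $f_{z_0}$ is an $S$-state, and let $\phi=f_{z_0}/\|f_{z_0}\|$. Near $z_0$ we have $|\ip{f_z}\phi|^2>\|f_z\|^2/2$, so \eqref{eq:sep} shows that $f_z\in\C\phi$ for almost every $z$ near $z_0$. If $v\perp\phi$, the Bargmann transform of $f^v$ therefore vanishes on an open set, and $f^v=0$. Hence $f=u\otimes\phi$ with $\|u\|=1$. Now $\|Wf\|_{L^1}=m\|Wu\|_{L^1}$, so $Wu\geq0$ by Lemma \ref{lem:mass}, and $u$ is a Gaussian.

Conversely, if $f=u\otimes\phi\in\G(A)$ with normalized factors, then $\|Wf\|_{L^1}=\|Wu\|_{L^1}\|W\phi\|_{L^1}=m$.
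\end{proof}

The next lemma is the basis of the stability estimates.

\begin{lemma}\label{lem:key}
For $f,h\in L^2(A)$ and $z_1,z_2\in\Xi$,
\begin{equation}\label{eq:key}
|\ip f{w(z_1)h}|\,|\ip f{w(z_2)h}|\leq\int_\Xi|Wf(z')|\,\Big|Wh\Big(z'-\frac{z_1+z_2}2\Big)\Big|\,dz'.
\end{equation}
If $m=1$ and $\|f\|=1$, then $a=|\A f|$ and $\nu=\nu(f)$ satisfy
\begin{gather}
a(z_1)a(z_2)\leq a\Big(\frac{z_1+z_2}2\Big)^2+\eta,\qquad\text{where }\eta:=2^{d+2}\nu,\label{eq:logc}\\
\int_\Xi a\leq4^d(1+2\nu)^2.\label{eq:aL1}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{eq:moyal}, the left-hand side of \eqref{eq:key} equals $|\ip{Wf}{W(w(z_1)h,w(z_2)h)}|$, and \eqref{eq:key} follows from \eqref{eq:cov}.

Now take $h=f$ and $z=(z_1+z_2)/2$. We have $\int Wf(z')Wf(z'-z)\,dz'=a(z)^2$. For real $s,t$ we have $|st|=st+2s_+t_-+2s_-t_+$, and $|Wf|\leq2^d$ by \eqref{eq:parity}. So the right-hand side of \eqref{eq:key} is at most $a(z)^2+4\cdot2^d\nu$, which is \eqref{eq:logc}. Finally, take $z_1=2z$ and $z_2=0$ in \eqref{eq:key} and integrate in $z$. This gives $4^{-d}\int a\leq\|Wf\|_{L^1}^2$.
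\end{proof}

\section{Stability in the non-Euclidean factor}\label{sec:split}

\begin{proposition}\label{prop:split}
Let $m=1$, let $f\in L^2(A)$ be normalized, and suppose that $\nu=\nu(f)$ satisfies $8^d\nu\leq1/25$. Then there is a maximal compact open isotropic subgroup $G\subset\Xi_0$ such that, in the corresponding expansion $f=\sum_{c\in\Lambda}u_c\otimes\phi_c$ with $u_c\in L^2(\R^d)$,
\[
\max_c\|u_c\|\geq1-5\cdot2^d\nu\geq4/5.
\]
\end{proposition}
\begin{proof}
We use the notation of Lemma \ref{lem:key}. Since $\eta\leq4/25$, the equation $t=t^2+\eta$ has two roots, which satisfy
\[
t_+=1-t_-\geq4/5,\qquad 0\leq t_-=\eta/t_+\leq5\cdot2^d\nu\leq1/5.
\]
Taking $z_2=0$ in \eqref{eq:logc}, we obtain
\begin{equation}\label{eq:half}
a(z)\leq a(z/2)^2+\eta,\qquad z\in\Xi.
\end{equation}
Put $b(\zeta)=a(0,\zeta)$ for $\zeta\in\Xi_0$.

\emph{Step 1: $b$ takes no value in $(t_-,t_+)$.} For $t$ in this interval we have $t^2+\eta<t$, and \eqref{eq:half} gives
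\[
\{b>t\}\subset\{b>t^2+\eta\}\subset2\{b>t\}.
\]
The first and last sets have the same finite measure, because $m=1$. Hence the open set $\{t^2+\eta<b<t\}$ is null, and so it is empty. The intervals $(t^2+\eta,t)$ cover $(t_-,t_+)$, which proves the claim. It follows that
\[
G:=\{b\geq t_+\}=\{b>t_-\}
\]
is compact, open and symmetric, and contains $0$.

\emph{Step 2: $G$ is an isotropic subgroup.} Let $\zeta,\zeta'\in G$. The angle $\arccos|\ip\cdot\cdot|$ between unit vectors satisfies the triangle inequality. Hence $b(\zeta+\zeta')\geq2t_+^2-1\geq7/25>t_-$, and $G$ is a subgroup.

For unit vectors $f,h$, the difference of the corresponding projections has trace norm $2\sqrt{1-|\ip fh|^2}$. Taking $h=w(0,\zeta')f$, we get
\[
|\sigma(\zeta,\zeta')-1|\,b(\zeta)=|\ip{w(0,\zeta)h}h-\ip{w(0,\zeta)f}f|\leq2\sqrt{1-b(\zeta')^2}\leq6/5.
\]
So the subgroup $\sigma(\zeta,G)$ of the circle lies within distance $3/2$ of $1$. Every nontrivial subgroup contains a point at distance at least $\sqrt3$ from $1$. Therefore $\sigma(\zeta,G)=\{1\}$.

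\emph{Step 3: $a\leq t_-$ outside $\R^{2d}\times G$.} Suppose that $a(z,\zeta)>t_-$. The map $t\mapsto\sqrt{t-\eta}$ is increasing, and its iterates converge to $t_+$ on $(t_-,\infty)$. By \eqref{eq:half}, $\liminf_k a(2^{-k}z,2^{-k}\zeta)\geq t_+$. On the other hand,
\[
|a(2^{-k}z,2^{-k}\zeta)-b(2^{-k}\zeta)|\leq\|w(2^{-k}z,0)f-f\|\to0.
\]
Thus $2^{-k}\zeta\in G$ for large $k$. Since $G$ is a group, $\zeta\in G$.

\emph{Step 4: $G$ is maximal.} By \eqref{eq:plane}, $\int_{\R^{2d}}a(z,\zeta)^2dz\leq1$ for every $\zeta$. Using \eqref{eq:orth}, Step 3 and \eqref{eq:aL1}, we find
\[
1=\int_\Xi a^2\leq|G|+t_-\int_\Xi a\leq|G|+5\cdot8^d\nu(1+2\nu)^2<|G|+\frac14.
\]
So $|G|^{-2}<2$, and $|G|=1$ by \eqref{eq:index}.

To conclude, \eqref{eq:basis} gives $\ip{w(0,\zeta)f}f=\sum_c\|u_c\|^2\sigma(\zeta,c)$ for $\zeta\in G$. The characters $\sigma(\cdot,c)$ of $G$ are distinct. By Parseval's formula and $\sum_c\|u_c\|^2=1$,
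\[
\max_c\|u_c\|^2\geq\sum_c\|u_c\|^4=\int_Gb^2\geq t_+^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} (a)]
Both bounds are trivial if $\nu=\nu(f)>1/25$, since $\delta(f)\leq1$. Otherwise we apply Proposition \ref{prop:split}, where now $u_c\in\C$. After a phase-space shift we may assume that $|u_0|\geq4/5$. Put
\[
s=\sqrt{1-|u_0|^2}\leq3/5,\qquad\Sigma=\sum_{c\neq0}|u_c|,\qquad\text{so that}\quad\delta(f)\leq s\leq\Sigma.
\]
By \eqref{eq:moyal} and \eqref{eq:basis}, $|u_c||u_0|\leq\int_{c/2+G}|Wf|$. The sets $c/2+G=(c+G)/2$ partition $\Xi$. Summing over $c$ gives $|u_0|(|u_0|+\Sigma)\leq1+2\nu$, that is,
\begin{equation}\label{eq:Sigma}
|u_0|\Sigma\leq2\nu+s^2.
\end{equation}
Hence $s/5\leq s(|u_0|-s)\leq2\nu$, so $s\leq10\nu$. This proves the first bound. Inserting $s^2\leq6\nu$ in \eqref{eq:Sigma}, we also get $\Sigma\leq10\nu$.

For the second bound, let $h=f-u_0\phi$. Then $\|Wh\|_{L^1}\leq\Sigma^2$ and
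\[
Wf=|u_0|^2\chi_G+\sum_{c\neq0}2\operatorname{Re}\big(u_c\overline{u_0}\,\sigma(c,\cdot)\big)\chi_{c/2+G}+Wh.
\]
For $c\neq0$, the compact group $\sigma(c,G)$ is nontrivial, and it is $2$-divisible because $2G=G$. So it is the whole circle or is cyclic of odd order $n\geq3$. In the first case the mean of $|\operatorname{Re}(\cdot)|$ over it is $2/\pi$. In the second case the mean over any of its cosets has the form
\[
\frac1n\sum_{k=0}^{n-1}\Big|\sin\Big(\theta+\frac{k\pi}n\Big)\Big|\geq\frac1n\cot\frac\pi{2n}\geq\frac1{\sqrt3}.
\]
Here we used that the sum is $\pi/n$-periodic in $\theta$ and concave on $[0,\pi/n]$, and that $x\cot x$ decreases on $(0,\pi/2)$. As $2/\pi>1/\sqrt3$, we obtain
\[
1+2\nu\geq1-s^2+\frac2{\sqrt3}|u_0|\Sigma-\Sigma^2.
\]
Thus $|u_0|\Sigma\leq\sqrt3(\nu+\Sigma^2)$. Since $1-|u_0|\leq s\leq\Sigma$, it follows that
\[
\delta(f)\leq\Sigma\leq\sqrt3\,\nu+(\sqrt3+1)\Sigma^2\leq\sqrt3\,\nu+300\nu^2.\qedhere
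\]
\end{proof}

\section{Stability in the Euclidean factor}\label{sec:euclid}

\begin{proposition}\label{prop:euclid}
There are absolute constants $K,C$ with the following property. If $d\geq1$, $f\in L^2(\R^d)$ is normalized, and $\nu(f)\leq e^{-L}$ with $L\geq Kd^2$, then $\delta(f)^2\leq Cd^2/L$.
\end{proposition}

Until the end of its proof, $f$ and $L$ are as in the statement, $K$ is a sufficiently large absolute constant, $\nu=\nu(f)$, and $\alpha=1-\delta(f)^2$. We write $B_\rho$ for the closed ball of radius $\rho$ centered at the origin of $\R^{2d}=\C^d$. We first prove a crude lower bound for $\alpha$.

\begin{lemma}\label{lem:crude}
We have $\alpha\geq e^{-C_0d^2}$, where $C_0$ is an absolute constant independent of $K$.
\end{lemma}
\begin{proof}
Let $a=|\A f|$, $\theta=4^{-d-1}$ and $E_0=\{a\geq\theta\}$. This set is compact and symmetric. By \eqref{eq:aL1}, $\int a\leq2\cdot4^d$, so the complement of $E_0$ contributes at most $1/2$ to $\int a^2=1$. Since $a\leq1$, we have $|E_0|\geq1/2$.

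We claim that $a\geq\theta/2$ on the convex hull of $E_0$. Put $\kappa=\theta/(4d)$. For large $K$, the error in \eqref{eq:logc} satisfies $\eta\leq\kappa\theta/2$. Suppose that $a\geq t$ at the endpoints of a segment, where $t\geq\theta/2+\kappa$. Every dyadic point of order $k+1$ of the segment is the midpoint of an endpoint and a dyadic point of order at most $k$. Moreover
\[
t(t-\kappa)-\eta\geq(t-\kappa)^2.
\]
By \eqref{eq:logc}, induction on $k$ and continuity, $a\geq t-\kappa$ on the whole segment. By Carath\'eodory's theorem, each point of the convex hull is a convex combination of $2d+1$ points of $E_0$. So $2d$ applications of this estimate give $a\geq\theta-2d\kappa=\theta/2$, as claimed.

By John's theorem, the convex hull contains a centered ellipsoid $E$ and is contained in $\sqrt{2d}\,E$. Thus $|E|\geq(2d)^{-d}/2$. By Williamson's theorem, after a linear symplectic change of variables we have
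\[
E=\Big\{\sum_{j=1}^d(x_j^2+\xi_j^2)/r_j^2\leq1\Big\}.
\]
Applying \eqref{eq:plane} to the $(x_j,\xi_j)$-plane gives $\pi r_j^2\theta^2/4\leq1$. Hence $r_j\leq2/\theta$ for all $j$, and $(\theta/2)E\subset E\cap B_1$.

The Husimi function satisfies $Q\leq\alpha$ and $\int Q=1$. By \eqref{eq:husimi} and Plancherel's formula,
\[
\alpha\geq\int Q^2=\int a(z)^2e^{-\pi|z|^2}dz\geq e^{-\pi}\Big(\frac\theta2\Big)^{2d+2}|E|\geq e^{-C_0d^2}.\qedhere
\]
\end{proof}

We also need a Poincar\'e inequality whose constant does not depend on $d$.

\begin{lemma}\label{lem:poincare}
For every entire function $F$ on $\C^d$ and every $\rho>0$,
\[
\int_{B_\rho}|F|^2d\mu\leq|F(0)|^2+\frac1\pi\int_{B_\rho}|\nabla F|^2d\mu,\qquad\text{where }\nabla=(\partial_{z_1},\dots,\partial_{z_d}).
\]
\end{lemma}
\begin{proof}
The monomials are orthogonal on $B_\rho$, and
\[
\int_{B_\rho}|z^\beta|^2d\mu=\frac{\beta!}{\pi^{|\beta|}}\,c_{|\beta|},\qquad c_k=e^{-\pi\rho^2}\sum_{j\geq k+d}\frac{(\pi\rho^2)^j}{j!}.
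\]
If $F=\sum F_\beta z^\beta$, the gradient term therefore equals $\sum_{\beta\neq0}|F_\beta|^2\beta!\,\pi^{-|\beta|}\,|\beta|\,c_{|\beta|-1}$. The claim follows because $c_k$ is decreasing and $c_0\leq1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:euclid}]
\emph{Step 1: choice of the Gaussian.} Let $h_n$ be normalized Gaussians with $|\ip f{h_n}|^2\to\alpha>0$. We may assume that they converge weakly to some $h$, which is nonzero and has norm at most one. Their Bargmann transforms converge locally uniformly, so by Hurwitz's theorem the transform of $h$ has no zeros. Hence $h$ is a Gaussian, and the supremum $\alpha$ is attained. By Section \ref{sec:gauss}, we may assume that it is attained at $g$. With $F$ and $Q$ as in \eqref{eq:husimi}, we then have
\[
Q\leq Q(0)=|F(0)|^2=\alpha.
\]
Let $q$ be a polynomial of degree at most two with $q(0)=0$. For small $t\in\C$, the function $e^{tq}$ is the Bargmann transform of a Gaussian. In the Fock space,
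\[
\|e^{tq}\|^2=1+O(|t|^2),\qquad\ip F{e^{tq}}=F(0)+\bar t\,\ip Fq+O(|t|^2).
\]
Maximality forces $\ip Fq=0$. Thus $F(z)=F(0)+O(|z|^3)$ at the origin.

\emph{Step 2: a ball without zeros.} Write $Q=Q^+-Q^-$, where $Q^\pm=(Wf)_\pm*Wg$. By Lemma \ref{lem:crude}, for large $K$,
\begin{equation}\label{eq:Qminus}
0\leq2Q^-\leq2^{d+1}\nu\leq\alpha e^{-L/2}.
\end{equation}
In particular $Q^+\leq2\alpha$, while $Q^+(0)\geq\alpha$. Since $Wg(z'-z)Wg(z'+z)=e^{-4\pi|z|^2}Wg(z')^2$, the Cauchy--Schwarz inequality gives $Q^+(z)Q^+(-z)\geq e^{-4\pi|z|^2}Q^+(0)^2$. Hence
\[
Q(z)\geq\frac\alpha2\big(e^{-4\pi|z|^2}-e^{-L/2}\big)>0\qquad\text{for }|z|<R:=\sqrt{L/(8\pi)}.
\]

In this ball we can write $F=F(0)e^r$, with $r$ holomorphic and $r(z)=O(|z|^3)$. Since $Q\leq\alpha$, we have $\operatorname{Re}r\leq\pi R^2/2$. Carath\'eodory's coefficient estimate, applied on each complex line through $0$, shows that the homogeneous part of $r$ of degree $k$ is bounded by $\pi R^{2-k}|z|^k$. Summing over $k\geq3$, we get
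\[
|r(z)|\leq2\pi|z|^3/R\qquad\text{for }|z|\leq R/2.
\]
Set $\rho=R/8$. Using Cauchy's estimate on discs of radius $|z|$ centered at $z$, we conclude that
\begin{equation}\label{eq:local}
|\nabla r(z)|\leq16\pi|z|^2/R\quad\text{and}\quad Q(z)\leq\alpha e^{-\pi|z|^2/2}\qquad\text{for }z\in B_\rho.
\end{equation}

\emph{Step 3: the mass outside $B_\rho$.} By \eqref{eq:key} with $h=g$, $z_1=2z$ and $z_2=0$,
\begin{equation}\label{eq:doubling}
\sqrt{\alpha Q(2z)}\leq Q(z)+2Q^-(z).
\end{equation}
Let $\kappa=e^{-\pi\rho^2/8}=e^{-L/4096}$, so that $\kappa\leq1/4$ for large $K$. By \eqref{eq:local}, $Q\leq\alpha\kappa$ on the shell $\rho/2\leq|z|\leq\rho$. If $Q(z)\leq\alpha\kappa$, then \eqref{eq:Qminus} and \eqref{eq:doubling} give $Q(2z)\leq4\alpha\kappa^2\leq\alpha\kappa$. By induction on dyadic shells, $Q\leq\alpha\kappa$ for all $|z|\geq\rho/2$. Integrating \eqref{eq:doubling} also gives $\int\sqrt{\alpha Q}\leq4^d(1+2\nu)$. Therefore, for large $K$,
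\begin{equation}\label{eq:tail}
\int_{|z|>\rho}Q\leq\sqrt\kappa\int\sqrt{\alpha Q}\leq2\cdot4^de^{-L/8192}\leq\frac1L.
\end{equation}

\emph{Step 4: the mass inside $B_\rho$.} Since $\nabla F=F\nabla r$, Lemma \ref{lem:poincare} and \eqref{eq:local} yield
\[
\int_{B_\rho}Q\leq\alpha+\frac{256\pi}{R^2}\int_{B_\rho}|z|^4Q(z)\,dz.
\]
The region $|z|^2\leq4d$ contributes at most $16d^2$ to the last integral, because $\int Q=1$. On the rest we use \eqref{eq:local} and $|z|^4e^{-\pi|z|^2/8}\leq4$, which bound its contribution by
\[
4e^{-\pi d/2}\int_{\R^{2d}}e^{-\pi|z|^2/4}dz=4\,(4e^{-\pi/2})^d\leq4.
\]
Adding \eqref{eq:tail}, we obtain $1\leq\alpha+Cd^2/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2} (b)]
Let $\nu=\nu(f)=e^{-L}$. If $L<2Kd^2$, the estimate follows from $\delta(f)\leq1$. Otherwise, enlarging $K$ if necessary, we have $8^d\nu\leq1/25$ and $10\cdot2^d\nu\leq1/L$. Proposition \ref{prop:split} provides a coefficient $u=u_c$ with $\|u\|\geq4/5$ and $1-\|u\|^2\leq10\cdot2^d\nu$. By \eqref{eq:partial} and \eqref{eq:basis},
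\[
Wu(z)=\int_{c+G}Wf(z,\zeta)\,d\zeta,
\]
so $\nu(u)\leq\nu$. Thus $\tilde u=u/\|u\|$ satisfies $\nu(\tilde u)\leq2\nu\leq e^{-L/2}$, and Proposition \ref{prop:euclid} applies to it. Testing $f$ against products of a Gaussian and $\phi_c$ gives $1-\delta(f)^2\geq\|u\|^2(1-\delta(\tilde u)^2)$. Hence
\[
\delta(f)^2\leq1-\|u\|^2+\delta(\tilde u)^2\leq Cd^2/L.\qedhere
\]
\end{proof}

\section{Optimality}\label{sec:sharp}

The Euclidean examples are Gaussians with a cubic phase. For a real symmetric trilinear form $T$ on $\R^d$, let $\|T\|$ be the maximum of $|T(u,v,w)|$ over unit vectors, and let $\|T\|_{HS}^2=\sum T_{ijk}^2$. The following lemma is a standard random construction.

\begin{lemma}\label{lem:tensor}
For all $d\geq1$ and $\tau>0$ there is such a form with $\|T\|\leq\tau$ and $\|T\|_{HS}=d\tau/22$.
\end{lemma}
\begin{proof}
Choose $T_{ijk}=\pm1$ at random, independently for distinct multisets $\{i,j,k\}$. For unit vectors $u,v,w$, the variable $T(u,v,w)$ is a Rademacher sum of variance at most $6$. By Hoeffding's inequality its modulus exceeds $11\sqrt d$ with probability at most $2e^{-121d/12}$. The unit sphere has a $1/6$-net with at most $13^d$ points, and $\|T\|$ is at most twice the maximum over triples from the net. Since $2\cdot13^{3d}e^{-121d/12}<1$, some choice has $\|T\|\leq22\sqrt d$. As $\|T\|_{HS}=d^{3/2}$, it remains to rescale.
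\end{proof}

\begin{proposition}\label{prop:cubic}
Let $0<\tau\leq1/(64d)$, let $T$ be as in Lemma \ref{lem:tensor}, and put $p(x)=T(x,x,x)$. The normalized function $f(x)=g(x)\exp\big(\tfrac43\pi^{3/2}i\,p(x)\big)$ satisfies
\[
\nu(f)\leq e^{-1/(200\tau^2)},\qquad\delta(f)\geq d\tau/200.
\]
\end{proposition}
\begin{proof}
Let $Y$ be a standard normal vector in $\R^d$, and put
\[
I(\gamma)=\E\,e^{ip(Y)/3-i\gamma\cdot Y},\qquad\gamma\in\R^d.
\]
This function is real, because $p$ is odd. From $p(x+y/2)-p(x-y/2)=3T(x,x,y)+p(y)/4$ we obtain
\begin{equation}\label{eq:airy}
Wf(x,\xi)=2^de^{-2\pi|x|^2}I\big(2\sqrt\pi\,\xi-4\pi T(x,x,\cdot)\big),\qquad\nu(f)=(2\pi)^{-d/2}\int I_-.
\end{equation}

\emph{The negativity.} For $v\in\R^d$ with $|v|\leq1/(4\tau)$, the matrix $M_v=\mathrm{Id}+2T(v,\cdot,\cdot)$ has spectrum in $[1/2,3/2]$. This uniform Gaussian decay allows us to shift the contour by $iv$, which gives
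\begin{equation}\label{eq:shift}
I(\gamma)=\frac{e^{|v|^2/2+p(v)/3+\gamma\cdot v}}{(2\pi)^{d/2}}\int_{\R^d}e^{-\frac12y\cdot M_vy+\frac i3p(y)-i(\gamma+v+T(v,v,\cdot))\cdot y}\,dy.
\end{equation}

Suppose that $|\gamma|\leq3/(16\tau)$. Then $v\mapsto-\gamma-T(v,v,\cdot)$ is a contraction of the ball $|v|\leq1/(4\tau)$. Taking its fixed point in \eqref{eq:shift}, we see that $I(\gamma)$ is a positive multiple of $\E\cos(T'(Y,Y,Y)/3)$. Here $T'$ is $T$ composed with $M_v^{-1/2}$ in each variable, so $\|T'\|^2\leq8\tau^2$. By Wick's formula,
\[
\E\,T'(Y,Y,Y)^2=6\sum_{i,j}|T'(e_i,e_j,\cdot)|^2+9\Big|\sum_iT'(e_i,e_i,\cdot)\Big|^2\leq15d^2\|T'\|^2\leq120d^2\tau^2<1.
\]
Since $\cos t\geq1-t^2/2$, we conclude that $I(\gamma)>0$.

Suppose instead that $|\gamma|>3/(16\tau)$, and take $v=-\gamma/(8\tau|\gamma|)$. Then
\[
\frac{|v|^2}2+\frac{p(v)}3\leq\frac{13}{1536\tau^2}\leq\frac{|\gamma|}{16\tau},\qquad\gamma\cdot v=-\frac{|\gamma|}{8\tau},
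\]
and \eqref{eq:shift} gives $|I(\gamma)|\leq2^{d/2}e^{-|\gamma|/(16\tau)}$. Denoting by $\omega_d\leq2^d$ the volume of the unit ball of $\R^d$, we find
\[
\nu(f)\leq e^{-3/(512\tau^2)}\int_{\R^d}e^{-|\gamma|/(32\tau)}d\gamma=e^{-3/(512\tau^2)}(32\tau)^d\,d!\,\omega_d\leq e^{-1/(200\tau^2)}.
\]

\emph{The distance.} Every normalized Gaussian $h$ is fixed by some reflection $\Pi_z$, and then $\ip f{\Pi_zf}\geq2|\ip fh|^2-1$. By \eqref{eq:parity} and \eqref{eq:airy},
\begin{equation}\label{eq:distI}
2\delta(f)^2\geq1-\sup_\gamma|I(\gamma)|.
\end{equation}
Write $Y=(Y_1+Y_2+Y_3)/\sqrt3$ with independent standard normal vectors, and apply the Cauchy--Schwarz inequality once in each $Y_j$ (the Gowers box inequality). The phase is replaced by its third difference, which does not involve $\gamma$:
\[
|I(\gamma)|^8\leq\E\cos\Delta,\qquad\Delta=2T(U_1,U_2,U_3).
\]
Here the $U_j$ are independent centered normal vectors with covariance $\frac23\mathrm{Id}$. Thus $V:=\E\Delta^2=\frac{32}{27}\|T\|_{HS}^2\leq2/9$. A centered normal vector $X$ satisfies $\E|X|^4\leq3(\E|X|^2)^2$. Using this successively in $U_1,U_2,U_3$ gives $\E\Delta^4\leq27V^2$. Hence
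\[
|I(\gamma)|^8\leq1-\frac V2+\frac{27V^2}{24}\leq1-\frac V4,
\]
and $1-|I(\gamma)|\geq V/32$. By \eqref{eq:distI}, $\delta(f)^2\geq\|T\|_{HS}^2/54\geq(d\tau/200)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The upper bounds follow from Theorems \ref{thm:1} and \ref{thm:2} and from $\delta\leq1$.

For the lower bound when $d\geq1$, apply Proposition \ref{prop:cubic} with
\[
\tau=\min\Big\{\frac1{64d},\ \frac1{\sqrt{200\log(1/\eps)}}\Big\}.
\]
Then take the tensor product with a normalized $S$-state of $A_0$. This changes neither $\nu$ nor $\delta$.

Let $d=0$. Since $A\neq\{0\}$, a basis as in \eqref{eq:basis} contains some $\phi_c$ with $c\neq0$. Put
\[
f_t=\cos t\,\phi+i\sin t\,\phi_c,\qquad0<t\leq\pi/8.
\]
By \eqref{eq:sep}, every $S$-state not proportional to $\phi$ makes an angle of at least $\pi/4-t\geq t$ with $f_t$. Hence $\delta(f_t)=\sin t$. On the other hand $\|Wf_t\|_{L^1}\leq(\cos t+\sin t)^2$, so $\nu(f_t)\leq\sin t$. Choosing $\sin t=3\eps/4$ gives the lower bound.

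Finally, let $A=\Z_3$ with counting measure, and take $\phi=\chi_{\{0\}}$, $\phi_c=\chi_{\{1\}}$. Then $Wf_t(0,\cdot)=\cos^2t$ and $Wf_t(1,\cdot)=\sin^2t$, while $Wf_t(2,\cdot)$ takes the three values $0$ and $\pm\sqrt3\sin t\cos t$. Each point of the phase space has measure $1/3$. So $\nu(f_t)=\sin t\cos t/\sqrt3$, and $\delta(f_t)/\nu(f_t)\to\sqrt3$ as $t\to0$.
\end{proof}

\section{Further examples}\label{sec:examples}

\subsection{Infinite quantum spin systems}
Let $A=\bigoplus_{j\in J}A_j$ be a direct sum of finite groups of odd order, with the discrete topology. Then $d=0$ and $m=1$. By \cite[Theorem 4.1]{NR}, the $S$-states are the products of an $S$-state on finitely many sites with $\chi_{\{0\}}$ on the remaining ones. Theorem \ref{thm:2} (a) shows that every normalized $f$ lies within distance $25\nu(f)$ of such a product. The orders of the groups $A_j$ need not be bounded.

\subsection{Oscillators coupled to spins}
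The group $A=\R^d\times\Z_N^n$, with $d\geq1$ and $N$ odd, has $m=1$ and no compact open subgroup. By Theorem \ref{thm:1}, a pure state with nonnegative Wigner distribution has no entanglement between the oscillators and the qudits. Proposition \ref{prop:split} makes this quantitative: if $8^d\nu(f)\leq1/25$, the reduced state of the qudits has fidelity at least $1-10\cdot2^d\nu(f)$ with a pure stabilizer state, uniformly in $N$ and $n$.

\subsection{\texorpdfstring{$2$}{2}-adic and adelic groups}
For $\Q_2$, for $\R\times\Q_2$ and for the adele group of $\Q$ we have $m=2$. On each of these groups the least negativity of a normalized function is exactly $1/2$. On the last two, doubling preserves the Haar measure. Thus, once a Euclidean factor is present, the existence of nonnegative Wigner distributions is decided by $m$ and not by the modulus of the doubling map on the whole group.

\end{document}
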